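# An Elementary Count of Rational Coverings with Two Degenerate Ramification Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaryan and Lando found the numbers of coverings of the sphere by a sphere with two degenerate ramification points, each of caustic or Maxwell type. Their proof uses intersection theory on compactified Hurwitz spaces. The present paper proves all three of their formulas directly in the symmetric group. Lifting permutations to affine maps gives a quadratic recursion by linear algebra. The heat operator turns this recursion into the Hopf equation, and the three formulas become the coefficients of one quadratic form, which is computed by Lagrange inversion. The proof uses no moduli spaces, characters or integrable hierarchies, and it does not assume the Hurwitz formula.

## § 1. Introduction

### 1.1. Rational Hurwitz numbers

Hurwitz [2] asked how many coverings of the sphere have given ramification over given points. We consider connected coverings of degree $n$ and genus zero. They are counted up to isomorphism, a covering $f$ having weight $1/|\operatorname{Aut}f|$.

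As in [3], a ramification point is described by its *reduced partition*, which lists the multiplicities of its critical preimages, each lowered by one. The monodromy is a transposition at a *simple* point, a $3$-cycle at a point of type $2^1$, and a *double transposition* (a product of two disjoint transpositions) at a point of type $1^2$. For $\alpha,\beta\in\{2^1,1^2\}$, let $h_{\alpha,\beta}$ be the weighted number of coverings with types $\alpha,\beta$ over two fixed points, simple ramification over $2n-6$ other fixed points, and no further ramification.

### 1.2. Description of the main result

Our aim is a short proof of the following theorem of Kazaryan and Lando [3, Theorem 1.2]. Its first formula is due to Zvonkine [9].

**Theorem 1.1.** *For all $n\ge3$,*
$$
\begin{aligned}
h_{2^1,2^1}&=\frac34\,(27n^2-137n+180)\,\frac{(2n-6)!}{(n-3)!}\,n^{n-6},\\
h_{2^1,1^2}&=3\,(3n^2-15n+20)\,\frac{(2n-6)!}{(n-4)!}\,n^{n-6},\\
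h_{1^2,1^2}&=2\,(2n^3-16n^2+43n-40)\,\frac{(2n-6)!}{(n-4)!}\,n^{n-6},
\end{aligned}
$$
*where $1/(-1)!=0$.*

### 1.3. Earlier approaches

The proof in [3] expresses the strata of the Hurwitz space in terms of basic cohomology classes. It uses universal polynomials of singularities and the Grothendieck–Riemann–Roch theorem, and then integrates over $\overline{\mathcal M}_{0,n}$. Bychkov [1] extended this method so that one of the two ramification types may be arbitrary. Zvonkine's proof of the first formula rests on the intersection multiplicities of strata with the boundary of the Hurwitz space. These arguments also give relations in cohomology, which we do not consider.

There are general algorithms as well. One can reduce by induction to a single degenerate point and apply the Hurwitz or ELSV formula [10]. One can also extract recursions [4] from Okounkov's theorem [5] that double Hurwitz numbers give a solution of the Toda hierarchy. Each of these routes starts from a substantial enumerative theorem.

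The closest predecessor of our argument is Vakil's paper [8]. When at most one point is degenerate, Proposition 2.2 below is his genus zero recursion, which extends Pandharipande's recursion for simple coverings. The idea of moving one simple ramification point comes from this work. There the coefficients are obtained from Pandharipande's divisor relation on the space of stable maps [6] and from the deformation theory of a node.

The present paper makes two simplifications. First, it proves the recursion by linear algebra, for arbitrary ramification over the remaining points. Second, it shows that for the types $2^1$ and $1^2$ the recursion is a single Hopf equation, so that the three numbers are found in one calculation.

### 1.4. Factorizations

Permutations are multiplied from right to left, and fixed points count as cycles. The *length* $\ell(\sigma)$ of $\sigma\in S_n$ is $n$ minus the number of its cycles. A *factorization* is a sequence of permutations whose product is the identity. Its *orbits* are those of the group it generates. It is *minimal* if it is transitive and the lengths of its factors add up to $2n-2$.

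The number of minimal factorizations with factors in prescribed conjugacy classes does not depend on the order of the classes. Indeed, the invertible move $(\sigma,\sigma')\mapsto(\sigma\sigma'\sigma^{-1},\sigma)$ interchanges two adjacent classes.

We use two classical facts without proof.

1. *Monodromy* [2]. The weighted number of connected genus zero coverings of degree $n$ with given ramification is $1/n!$ times the number of minimal factorizations with factors in the corresponding classes.
2. *Lagrange inversion.* If formal power series $U(q)$ and $W(z)$ over a commutative $\mathbb Q$-algebra satisfy $W(0)=0$ and $U=qe^{W(U)}$, then $[q^n]U=\frac1n[z^{n-1}]e^{nW(z)}$.

### 1.5. The structure of the paper

The recursion is proved in § 2. In § 3 it is converted into the Hopf equation. In § 4 we solve this equation and deduce Theorem 1.1.

## § 2. Affine lifts and the splitting identity

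We carry one transposition around the other factors. After a lift to affine maps, a suitable power of each such loop acts as conjugation by a translation. The recursion compares the loop around all the factors with the loops around the individual ones.

### 2.1. Affine lifts

Let $S_n$ act on $\mathbb Q^n$ by permuting the standard orthonormal basis $e_1,\dots,e_n$, and let $t_u$ denote translation by $u$. For $A\subset\{1,\dots,n\}$ put
$$
e_A=\sum_{i\in A}e_i,\qquad u(A)=\langle u,e_A\rangle .
$$
A vector is *constant* if all its coordinates are equal.

A *lift* of $\sigma$ is an affine map with linear part $\sigma$ that has a fixed point. Thus the lifts are the maps $t_u\sigma$ with $u\in\operatorname{Im}(1-\sigma)$, and this space has dimension $\ell(\sigma)$. If $\sigma$ preserves $A$, then every lift of $\sigma$ preserves the sum of the coordinates indexed by $A$.

The following dimension count is of the kind used in Scott's proof of Ree's inequality [7].

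**Lemma 2.1.** *A transitive factorization $(\sigma_0,\dots,\sigma_m)$ has total length at least $2n-2$. If it is minimal and $v\in\mathbb Q^n$ has coordinate sum zero, then there are lifts $g_j$ of the $\sigma_j$ with $g_0\cdots g_m=t_v$. Any two such sequences differ by simultaneous conjugation by a translation $t_w$, and $w$ is unique up to a constant vector.*

*Proof.* The product of the lifts $t_{u_j}\sigma_j$ is the translation by
$$
\Lambda(u_0,\dots,u_m)=u_0+\sigma_0u_1+\dots+\sigma_0\cdots\sigma_{m-1}u_m .
$$
Here $\Lambda$ is a linear map on $\bigoplus_j\operatorname{Im}(1-\sigma_j)$, a space of dimension $\sum_j\ell(\sigma_j)$. A vector orthogonal to the image of $\Lambda$ is fixed by $\sigma_0$, hence by $\sigma_1$, and so on. By transitivity it is constant. The image is therefore the hyperplane of vectors with coordinate sum zero.

Conjugation by $t_w$ adds $(1-\sigma_j)w$ to each $u_j$ and preserves the product. These increments all vanish exactly when $w$ is constant, so they form an $(n-1)$-dimensional subspace of $\ker\Lambda$. Hence $\sum_j\ell(\sigma_j)\ge2(n-1)$, with equality exactly when this subspace is the whole kernel. ∎

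### 2.2. The splitting identity

Fix conjugacy classes $C_1,\dots,C_m$ in $S_n$ of total length $2n-3$. For $0\le j\le m$, let $X_j$ be the set of minimal factorizations
$$
(\sigma_1,\dots,\sigma_j,\tau,\sigma_{j+1},\dots,\sigma_m),\qquad \sigma_i\in C_i,\quad \tau\text{ a transposition}.
$$

A *splitting at place $j$* consists of:

- a factorization $(\sigma_1,\dots,\sigma_{j-1},\pi,\sigma_{j+1},\dots,\sigma_m)$, with $\sigma_i\in C_i$, that has exactly two orbits $A$ and $B$;
- cycles $K\subset A$ and $L\subset B$ of $\pi$ such that merging them into one cycle turns the cycle type of $\pi$ into that of $C_j$.

The two orbits are not ordered. The total length of this factorization is $2n-4$, so by Lemma 2.1 its restrictions to $A$ and $B$ are both minimal.

**Proposition 2.2.** *We have*
$$
n\,|X_0|=\sum_{j=1}^m\ \sum_{\text{splittings at }j}\bigl(|K|+|L|\bigr)\,|A|\,|B|. \tag{2.1}
$$

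*Proof.* Fix a vector $v$ with coordinate sum zero. Let $\widetilde X_j$ be the set of all lifts, with product $t_v$, of the factorizations in $X_j$. We write $g_i$ for the lift of $\sigma_i$ and $r$ for the lift of $\tau$, so that $r^2=1$. For each $x$ in each $X_j$, choose a reference lift $\widetilde x$.

*The drift of a bijection.* Let $\Phi\colon\widetilde X_i\to\widetilde X_j$ be a bijection commuting with conjugation by translations. By Lemma 2.1 it induces a bijection $X_i\to X_j$, and $\Phi(\widetilde x)$ is the conjugate of a reference lift by some $t_{w_x}$. Define the *drift*
$$
d(\Phi)=\sum_{x\in X_i}\langle v,w_x\rangle ,
$$
as in the construction of the transfer in group theory. It is well defined because $v$ is orthogonal to constant vectors. Under composition the vectors $w_x$ add, so $d(\Phi\Psi)=d(\Phi)+d(\Psi)$. In particular, if $i=j$ and some power $\Phi^M$, $M\ge1$, conjugates the lifts of each $x$ by $t_{Mw(x)}$, then
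$$
d(\Phi)=\sum_x\langle v,w(x)\rangle. \tag{2.2}
$$

Moving $r$ past $g_j$ gives two such bijections $\widetilde X_{j-1}\to\widetilde X_j$:
$$
P_j\colon(r,g_j)\mapsto(rg_jr,\;r),\qquad Q_j\colon(r,g_j)\mapsto(g_j,\;g_j^{-1}rg_j).
$$
Put $T_j=Q_j^{-1}P_j$ and $T=(Q_m\cdots Q_1)^{-1}P_m\cdots P_1$. By additivity,
$$
d(T)=d(T_1)+\dots+d(T_m). \tag{2.3}
$$
We evaluate both sides using (2.2).

*The drift of $T$.* The map $T$ sends $(r,g_1,\dots,g_m)$ to $(r',rg_1r,\dots,rg_mr)$. Since both products equal $t_v$, we have $r'=t_vrt_{-v}$. Hence $T^2$ conjugates each $g_i$ by $r'r=t_{v-\tau v}$. It does the same to the first factor, which is determined by the others. Thus
$$
d(T)=\frac12\sum_{x\in X_0}\langle v,v-\tau v\rangle. \tag{2.4}
$$

*The drift of $T_j$.* The map $T_j$ conjugates the pair $(r,g_j)$ by its product $rg_j=t_u\pi$, where $\pi=\tau\sigma_j$. It preserves this product and all the other factors. Take $M=n!$. Then $T_j^M$ conjugates the pair by $(t_u\pi)^M=t_{M\bar u}$, where $\bar u$ is obtained by averaging $u$ over each cycle of $\pi$. Note that $u(S)=0$ whenever $S$ is preserved by both $\tau$ and $\sigma_j$.

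If $\tau$ joins two cycles of $\sigma_j$, every cycle of $\pi$ is such a set $S$. Then $\bar u=0$, and the factorization contributes nothing.

Otherwise $\tau$ cuts a cycle of $\sigma_j$ into two cycles $K,L$ of $\pi$. Replacing the pair $(\tau,\sigma_j)$ by $\pi$ gives a factorization of total length $2n-4$, which is intransitive by Lemma 2.1. Adjoining $\tau$ restores transitivity, so there are exactly two orbits, $A\supset K$ and $B\supset L$. We obtain a splitting at place $j$. Each splitting arises from exactly $|K||L|$ elements of $X_{j-1}$, one for each transposition $\tau$ connecting $K$ with $L$.

The lifts $g_i$ with $i\ne j$ preserve the coordinate sum over $A$, while $t_u\pi$ adds $u(A)$ to it. The whole product is $t_v$, so $u(A)=v(A)$. Likewise $u(B)=v(B)=-v(A)$. Since $u$ sums to zero on every cycle of $\pi$ other than $K$ and $L$, we get the first of the formulas
$$
\bar u=v(A)\Bigl(\frac{e_K}{|K|}-\frac{e_L}{|L|}\Bigr),\qquad
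w=v(A)\Bigl(\frac{e_A}{|K|}-\frac{e_B}{|L|}\Bigr);
$$
the second defines $w$. The vector $w-\bar u$ vanishes on $K\cup L$ and is constant on each of the other cycles of $\pi$, so it is fixed by $\tau$ and $\sigma_j$. The vector $w$ is fixed by every $\sigma_i$ with $i\ne j$. Therefore conjugating the pair by $t_{M\bar u}$ is the same as conjugating the whole sequence by $t_{Mw}$. As $\langle v,w\rangle=v(A)^2\bigl(1/|K|+1/|L|\bigr)$, we obtain
$$
d(T_j)=\sum_{\text{splittings at }j}\bigl(|K|+|L|\bigr)\,v(A)^2. \tag{2.5}
$$

*Summation.* Substitute (2.4) and (2.5) into (2.3), and sum over $v=e_i-e_{i'}$ with $i<i'$. For $\tau=(k\ l)$, the terms $\frac12\langle v,v-\tau v\rangle=\frac12(v_k-v_l)^2$ add up to $\frac12\bigl(4+2(n-2)\bigr)=n$. The terms $v(A)^2$ add up to $|A||B|$. This gives (2.1). ∎

**Example 2.3.** Let $n=3$, let $C_1$ consist of the $3$-cycles, and let $C_2$ consist of the transpositions. Then $|X_0|=6$. There are three splittings, all at place $1$, each of weight $3\cdot2\cdot1$. Both sides of (2.1) equal $18$.

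## § 3. The equation for the generating function

From now on all factors are transpositions, $3$-cycles or double transpositions. We mark them by the variables $s$, $a$ and $b$, respectively.

### 3.1. Counting splittings

Let $N(n;k_1,k_2,k_3)$ be the number of minimal factorizations in $S_n$ with $k_1,k_2,k_3$ factors of these three types, in a prescribed order. For $n=1$ we count the empty factorization once. Set
$$
F=\sum N(n;k_1,k_2,k_3)\,\frac{q^n}{n!}\,\frac{s^{k_1}}{k_1!}\,\frac{a^{k_2}}{k_2!}\,\frac{b^{k_3}}{k_3!}\in\mathbb Q[s,a,b][[q]].
$$
By the monodromy description,
$$
(2n-6)!\,[q^ns^{2n-6}]F=\tfrac12h_{2^1,2^1}\,a^2+h_{2^1,1^2}\,ab+\tfrac12h_{1^2,1^2}\,b^2. \tag{3.1}
$$
Introduce the notation
$$
D=q\frac{\partial}{\partial q},\qquad \partial=\frac{\partial}{\partial s},\qquad R=D^2F,\qquad G=D\partial F,\qquad c=3a-4b.
$$

Consider factorizations with two ordered orbits that are minimal on each orbit. A transposition or a $3$-cycle acts within one orbit. A double transposition either acts within one orbit or gives one transposition to each. If $p$ double transpositions are shared in this way, they carry the weight $b^p/p!$, and each restriction has $p$ transpositions not marked by $s$. Such restrictions are counted by $\partial^pF$. The two-orbit factorizations therefore have the generating function $F*F$, where
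$$
f*g=\sum_{p\ge0}\frac{b^p}{p!}\,\partial^pf\,\partial^pg .
$$

Now sum (2.1) with the exponential weights used in $F$, the variables $s,a,b$ marking the classes $C_1,\dots,C_m$. The left-hand side becomes $G$. On the right, the choice of the place $j$ gives a factor $s$, $a$ or $b$, and the weight $|A||B|$ applies $D$ to the series for each orbit. There are three cases.

- *$C_j$ consists of transpositions.* Then $\pi=1$, and there are $|A||B|$ choices of the fixed points $K,L$. The factor $|K|+|L|=2$ accounts for ordering the orbits. The contribution is $s\,(R*R)$.
- *$C_j$ consists of $3$-cycles.* Then $\pi$ is a transposition; call the orbit containing it $A$. The cycle $K$ is this transposition, and there are $|B|$ choices of $L$. The contribution is $3a\,G*R$.
- *$C_j$ consists of double transpositions.* Again $\pi$ is a transposition, in an orbit we call $A$. There are $(|A|-2)|B|$ choices of the fixed points $K,L$. The contribution is $2b\,(DG-2G)*R$.

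Since $DG=\partial R$ and $2(\partial R)*R=\partial(R*R)$, the sum is
$$
G=(s+b\partial)(R*R)+c\,G*R=s*(R*R)+c\,G*R. \tag{3.2}
$$

### 3.2. Reduction to the Hopf equation

The product $*$ is removed by the standard device of Wick ordering. The heat operator $E=\exp(b\partial^2/2)$ is invertible on $\mathbb Q[s,a,b][[q]]$, commutes with $D$ and $\partial$, and fixes the element $s$. It satisfies
$$
E(fg)=(Ef)*(Eg). \tag{3.3}
$$
To see this, let $\partial_1$ and $\partial_2$ act on $f$ and $g$ separately, and expand $(\partial_1+\partial_2)^2$ in the exponent.

**Proposition 3.1.** *The series $U=E^{-1}R$ satisfies the Hopf equation*
$$
\partial U=s\,\varphi(U)\,DU,\qquad
\varphi(z)=\frac{d}{dz}\,\frac{z^2}{1-cz}=2z+3cz^2+4c^2z^3+\cdots. \tag{3.4}
$$

*Proof.* Put $V=E^{-1}G$. By (3.3), equation (3.2) becomes $V=sU^2+cUV$, that is, $V=sU^2/(1-cU)$. Substitute this into $\partial U=DV$. ∎

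## § 4. Computing the Hurwitz numbers

We solve (3.4) by the method of characteristics. Only coverings of degree at most three are needed as initial data.

### 4.1. Solving the Hopf equation

Since $U=q+O(q^2)$, there is a unique series $W\in z\,\mathbb Q[s,a,b][[z]]$ with $U=qe^{W(U)}$. Applying $D$ and $\partial$ to this equation gives
$$
\bigl(1-UW'(U)\bigr)DU=U,\qquad \bigl(1-UW'(U)\bigr)\partial U=U\,(\partial W)(U),
$$
where the prime denotes the derivative in $z$. Thus (3.4) says that $\partial W=s\varphi$, and so
$$
W=\tfrac12s^2\varphi(z)+w_1z+w_2z^2+\cdots,\qquad w_k\in\mathbb Q[a,b].
$$

Give $s,a,b$ the weights $1,2,2$. The coefficients of $q^n$ in $F$ and in $U$ have weight $2n-2$, so $w_k$ is homogeneous of degree $k$ in $a,b$. Since (3.1) is quadratic in $a,b$, only $w_1$ and $w_2$ are needed.

In $S_2$ there is one minimal factorization. In $S_3$ there are $3^3-3=24$ with four transpositions, $6$ with two transpositions and a $3$-cycle, and $2$ with two $3$-cycles. Hence
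$$
\begin{aligned}
R&=q+s^2q^2+\tfrac32(s^4+3as^2+a^2)q^3+\cdots,\\
U|_{s=0}&=q-bq^2+\tfrac32(3b^2-3ab+a^2)q^3+\cdots.
\end{aligned}
$$
On the other hand, $U=qe^{W(U)}$ gives $U|_{s=0}=q+w_1q^2+(w_2+\frac32w_1^2)q^3+\cdots$. Therefore
$$
w_1=-b,\qquad w_2=\tfrac32(a-b)(a-2b).
$$
Grouping terms by their degree in $a,b$, we obtain
$$
W=s^2z+\bigl(-bz+\tfrac32cs^2z^2\bigr)+\bigl(w_2z^2+2c^2s^2z^3\bigr)+\cdots. \tag{4.1}
$$
Here and below the dots stand for terms of degree at least three in $a,b$.

### 4.2. Proof of Theorem 1.1

By Lagrange inversion,
$$
[q^n]F=n^{-3}\,E\,[z^{n-1}]e^{nW}.
$$
Write $(x)_k=x(x-1)\cdots(x-k+1)$. Expand $e^{nW}$ to second order in $a,b$ using (4.1), and apply
$$
[z^{n-1}]\,z^ke^{ns^2z}=\frac{(n-1)_k}{(n-1)!}\,(ns^2)^{n-1-k}.
$$
This gives
$$
[q^n]F=\frac{n^{n-4}}{(n-1)!}\,E\bigl(s^{2n-2}+f_1s^{2n-4}+f_2s^{2n-6}+\cdots\bigr), \tag{4.2}
$$
where
$$
\begin{aligned}
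f_1&=-b\,(n-1)+\frac{3c}{2n}\,(n-1)_2,\\
f_2&=\Bigl(\frac{b^2}2+\frac{w_2}n\Bigr)(n-1)_2+\Bigl(\frac{2c^2}{n^2}-\frac{3bc}{2n}\Bigr)(n-1)_3+\frac{9c^2}{8n^2}\,(n-1)_4 .
\end{aligned}
$$
After applying $E=1+\frac b2\partial^2+\frac{b^2}8\partial^4+\cdots$ to the bracket in (4.2), the coefficient of $s^{2n-6}$ is
$$
f_2+\frac b2\,(2n-4)_2\,f_1+\frac{b^2}8\,(2n-2)_4=\frac{(n-1)(n-2)}{n^2}\,\Omega,
$$
with
$$
\Omega=\tfrac18(n-3)(9n-20)\,c^2+n(2n^2-10n+13)\,b\,\bigl(nb+\tfrac32c\bigr)+nw_2 .
$$
By (3.1),
$$
\tfrac12h_{2^1,2^1}\,a^2+h_{2^1,1^2}\,ab+\tfrac12h_{1^2,1^2}\,b^2=\frac{(2n-6)!}{(n-3)!}\,n^{n-6}\,\Omega .
$$
Finally, substituting $c=3a-4b$ and $w_2=\frac32(a-b)(a-2b)$ gives
$$
\begin{aligned}
\Omega={}&\tfrac38(27n^2-137n+180)\,a^2+3(n-3)(3n^2-15n+20)\,ab\\
&+(n-3)(2n^3-16n^2+43n-40)\,b^2 .
\end{aligned}
$$
Comparing the coefficients of $a^2$, $ab$ and $b^2$ proves the three formulas. ∎

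**Remark 4.1.** The coefficients of $s^{2n-2}$ and $s^{2n-4}$ in (4.2) recover the classical numbers of coverings with no degenerate point and with one point of type $2^1$ or $1^2$:
$$
h_\varnothing=\frac{(2n-2)!}{n!}\,n^{n-3},\qquad
h_{2^1}=\frac92\,\frac{(2n-4)!}{(n-3)!}\,n^{n-5},\qquad
h_{1^2}=2\,\frac{(2n-4)!}{(n-4)!}\,n^{n-5}.
$$
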